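\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\bk{{\bf k}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\TT{\mathbb T}
\def\ft{\mathfrak t}
\def\ex{{\rm ex}}
\def\ep{\varepsilon}
\def\bq{{\bf q}}
\def\by{{\bf y}}
\def\bx{{\bf x}}
\def\bu{{\bf u}}
\def\blam{\boldsymbol\lambda}
\def\bnu{\boldsymbol\nu}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cY{\mathcal Y}
\def\bA{\overline{\mathcal A}}
\def\bU{\overline{\mathcal U}}
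\def\Frac{\operatorname{Frac}}

\title{Cluster structures and mutation matrices\\ from iterated Poisson-Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which iterated Poisson-Ore extensions are upper cluster algebras compatible with their brackets, and we classify the initial mutation matrices that they produce. The matrix product formula of Z.~Liu, J.-H.~Lu and Y.~Mi for Poisson CGL extensions holds for all of them, once level sets are replaced by binary trees. Poisson CGL extensions form the unbranched case, and their nilpotency axiom is redundant up to a triangular change of generators.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

\subsection{Introduction}
Let $\bk$ be a field of characteristic $0$, let $R=\bk[x_1,\dots,x_n]$ be a polynomial Poisson algebra, and put $R_k=\bk[x_1,\dots,x_k]$. One calls $R$ an \emph{iterated Poisson-Ore extension} if for every $k$ there are derivations $\theta_k,\delta_k$ of $R_{k-1}$ with
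\[
\{x_k,a\}=\theta_k(a)x_k+\delta_k(a),\qquad a\in R_{k-1}.
\]
Let $\TT$ be a split torus with Lie algebra $\ft$. Such an $R$ is a \emph{$\TT$-Poisson CGL extension} \cite{GY} if
\begin{itemize}
\item[(C1)] $\TT$ acts on $R$ by Poisson automorphisms, and each $x_k$ is a weight vector, of weight $\chi_k$;
\item[(C2)] there are $h_k\in\ft$ with $\theta_k(x_i)=\chi_i(h_k)x_i$ for $i<k$ and $\chi_k(h_k)\ne0$;
\item[(C3)] each $\delta_k$ is locally nilpotent.
\end{itemize}

K.~Goodearl and M.~Yakimov \cite{GY} constructed cluster structures on \emph{symmetric} Poisson CGL extensions. In the symmetric case, the extensions were classified by J.-H.~Lu and M.~Matviichuk \cite{LM}, and maximal green sequences were found by Yakimov \cite{Y}. Without symmetry, the strongest result we know of is due to Z.~Liu, J.-H.~Lu and Y.~Mi \cite[Theorem A]{LLM}. For every Poisson CGL extension they show that the product $M=E^t\bnu^{-1}E\Lambda$, recalled below, is the unique solution of the GSV Equations and is integral. If the ratios of the diagonal entries of $\Lambda$ are rational and the generators are normalized, they identify $R$ with the resulting upper cluster algebra.

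In this paper we find the exact range of this theorem among all iterated Poisson-Ore extensions, assuming none of (C1)--(C3) at the outset.

1) We extend the theorem, with the same formula and no rationality assumption, to the class of \emph{$\TT$-log-symplectic} extensions. This class contains algebras that are not Poisson CGL extensions for any torus and any generators.

2) We prove the converse: over an algebraically closed field, every iterated Poisson-Ore extension with a compatible upper cluster structure lies in this class, in suitable generators.

3) We classify the matrices $M$ that occur, and show that they have reddening sequences.

4) We show that (C1) and (C2) imply (C3) after a triangular substitution, and that $R$ is then a cluster algebra.

The notion of $\TT$-log-symplecticity comes from \cite{LM}. Z.~Liu and D.~Voloshyn \cite{LV} conjecture that certain deformations of $\TT$-log-symplectic log-canonical brackets carry compatible upper cluster structures. Item 1) provides such structures for the deformations that have the form in Definition~\ref{de:ls}.

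\subsection{Statements of main results}

\begin{definition}\label{de:ls}
An iterated Poisson-Ore extension satisfying (C1) is \emph{$\TT$-log-symplectic} if there is a skew-symmetric matrix $\blam=(\lambda_{ki})$ over $\bk$ such that $\theta_k(x_i)=\lambda_{ki}x_i$ for $i<k$ and
\[
\ker\blam\cap\ker\chi_\bx=0,\qquad\text{where }\chi_\bx=(\chi_1,\dots,\chi_n):\bk^n\to\ft^*.
\]
No condition is put on the $\delta_k$. \hfill$\diamond$
\end{definition}

For $h_1,\dots,h_n\in\ft$ set $\bnu=(\chi_j(h_i)-\lambda_{ij})_{i,j}$. These are exactly the matrices that agree with $-\blam$ on $\ker\chi_\bx$. So the kernel condition says that some $\bnu$ is invertible, and we fix one. Under (C2), $\bnu$ is the invertible upper triangular matrix of \cite{LLM}. Thus (C1) and (C2) imply that $R$ is $\TT$-log-symplectic.

By a \emph{successor map} we mean any $s:[1,n]\to[2,n]\sqcup\{+\infty\}$ with $s(j)>j$. Put
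\[
P(k)=s^{-1}(k),\qquad \ex_k=\{j:s(j)\le k\},\qquad \ex=\ex_n,\qquad E=(e_j-e_{s(j)})_{j\in[1,n]},
\]
where $e_{+\infty}=0$. We call $s$ \emph{unbranched} if $|P(k)|\le1$ for all $k\in[1,n]$. Given $\by=(y_1,\dots,y_n)$, we write $\pi_k=\prod_{j\in P(k)}y_j$.

\begin{main}\label{thm:A}
Let $R$ be a $\TT$-log-symplectic Poisson-Ore extension.

1) The construction of \S\ref{ss:y} gives a successor map $s$, with $|P(k)|\le2$ for all $k$, and prime weight vectors $y_k=\pi_kx_k-c_k$ with $c_k\in R_{k-1}$. The sequence $\by$ is log-canonical.

2) Let $\bq$ and $\chi_\by$ be the Poisson coefficient matrix and the weights of $\by$. The formula
\[
\Lambda_j^{-1}=(\bnu^{-1})_{s(j),s(j)}-(\bnu^{-1})_{s(j),j},\qquad j\in\ex,
\]
defines scalars $\Lambda_j\in\bk^\times$. With $\Lambda=(\Lambda_je_j)_{j\in\ex}$, the matrix
\[
M=E^t\bnu^{-1}E\Lambda
\]
is integral and is the unique solution of the GSV Equations $\bq M=-\Lambda$, $\chi_\by M=0$. Moreover, $M\ep$ is skew-symmetrizable for some diagonal matrix $\ep$ of signs.

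3) If $R$ is normal (\S\ref{ss:M}), then $R=\bU(\by,M\ep)$, the upper cluster algebra with no frozen variable inverted. If $s$ is unbranched or $\bk$ is algebraically closed, then $R$ becomes normal after rescaling its generators.
\end{main}

A seed $(\bu,B)$ in a Poisson field is \emph{compatible} if $\bu$ is log-canonical and its coefficient matrix satisfies $\bq_\bu B=-(D_je_j)_{j\in\ex}$ with all $D_j\neq0$. A \emph{Poisson torus} is a Laurent polynomial ring, in any finite number of variables, with a log-canonical bracket. When $\TT$ acts on $R$ by Poisson automorphisms, we say that $R$ has an \emph{open $\TT$-leaf} if $\ft$ and the derivations $\{a,\cdot\}$, $a\in R$, span ${\rm Der}_\bk(\Frac R)$ over $\Frac R$.

\begin{main}\label{thm:B}
Let $\bk$ be algebraically closed. For an arbitrary iterated Poisson-Ore extension $R$, the following are equivalent:

a) $R=\bU(\bu,B)$ for some compatible seed $(\bu,B)$ in $\Frac R$;

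b) $R$ is a Poisson subalgebra of a Poisson torus, and has an open $\TT$-leaf for some torus $\TT$;

c) for some torus $\TT$ and some polynomial generators, $R$ is a $\TT$-log-symplectic Poisson-Ore extension.
\end{main}

Neither the seed in a) nor the torus in b) is assumed to be related to the given generators.

\begin{definition}
A successor map $s$ and an integer $n\times\ex$ matrix $M$ form an \emph{admissible pair} if $M$ has rank $|\ex|$,
\begin{equation}\label{eq:shape}
M_{s(j),j}=-1\quad\text{and}\quad M_{ij}=0\ \text{ for } i>s(j),
\end{equation}
and there are signs $\ep_j$ for which $B=M\ep$ is skew-symmetrizable and has the following property. For each $j\in\ex$, with $k=s(j)$, some sequence of mutations in directions from $\ex_{k-1}$ turns $B$ into a matrix $B'$ with
\begin{equation}\label{eq:adm}
\ep_jB'_{ij}\ge0\ \text{ for all } i<k,\qquad \ep_jB'_{ij}>0\ \text{ for } i\in P(k)\setminus\{j\}.
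\end{equation}
\end{definition}

\begin{main}\label{thm:C}
The pairs $(s,M)$ produced by Theorem~\ref{thm:A} are exactly the admissible pairs. For each of them, the principal part of $M\ep$ has a reddening sequence.
\end{main}

\begin{main}\label{thm:D}
1) A normal $\TT$-log-symplectic Poisson-Ore extension $R$ is contained in
$\bA(\by,M\ep)[y_k^{-1}:|P(k)|=2]$, where $\bA$ denotes the cluster algebra with no frozen variable inverted.

2) If moreover $s$ is unbranched, then $R=\bA(\by,M\ep)$, and a substitution $x_k\mapsto x_k+a_k$ with $a_k\in R_{k-1}$ makes $R$ a Poisson CGL extension for a suitable torus.

3) For any iterated Poisson-Ore extension satisfying {\rm(C1)} and {\rm(C2)}, the map $s$ is unbranched, and such a substitution achieves {\rm(C3)} with the same $\TT$, $\chi_k$ and $h_k$.
\end{main}

The localization in Theorem~\ref{thm:D} cannot be omitted (Example~\ref{ex:1}). We do not decide whether inverting the frozen variables would always suffice. Nor do we claim that the seed in Theorem~\ref{thm:B} a) is mutation equivalent to the one we construct.

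\subsection{Notation and conventions}
Vectors are columns, $e_i$ is the standard basis, and $M_j$ is the $j$th column of $M$. A sequence $\bu$ is log-canonical with coefficient matrix $(q_{ij})$ if $\{u_i,u_j\}=q_{ij}u_iu_j$. An element $a$ of a Poisson algebra $A$ is \emph{Poisson} if $\{a,A\}\subset aA$. For $a\neq0$ in a Poisson field put $H_a=a^{-1}\{a,\cdot\}$, so that $H_{ab}=H_a+H_b$. A \emph{Weyl pair} is a pair $a,b$ with $\{a,b\}=1$. The valuation of a prime $p$ is denoted by $v_p$. We fix an ordering of the $\QQ$-vector space $\bk$ with $1>0$, and signs of scalars refer to it.

\section{Cluster algebra preliminaries}

\subsection{Seeds}
A seed $(\bu,B)$ consists of a free generating set $\bu=(u_1,\dots,u_n)$ of a field over $\bk$ and an integer $n\times\ex$ matrix $B$ with skew-symmetrizable principal part. Write $[a]_+=\max(a,0)$. Mutation at $l\in\ex$ replaces $u_l$ by $(\bu^{[B_l]_+}+\bu^{[-B_l]_+})/u_l$, negates row and column $l$, and adds $[B_{il}]_+[B_{lj}]_+-[-B_{il}]_+[-B_{lj}]_+$ to the other entries $B_{ij}$. Let $\cL(\bu)=\bk[\bu][u_j^{-1}:j\in\ex]$. Then $\bU$ is the intersection of the rings $\cL(\bu')$ over the mutation class, and $\bA$ is generated by all the $\bu'$. Put $X_j=\bu^{B_j}$. We use the following known facts.
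\begin{itemize}
\item[(F1)] $\bA\subset\bU$ \cite{FZ1,FZ2}.
\item[(F2)] If $B$ has full rank, $\bU$ is the intersection of $\cL(\bu)$ with the rings $\cL(\bu')$ of the adjacent seeds \cite{BFZ}, \cite[Theorem 3.11]{GSV18}.
\item[(F3)] A mutation of a compatible seed is compatible, with the same $D_j$ \cite{BZ,GSV}.
\item[(F4)] Append an identity matrix to $B$ as frozen rows. After any mutations, each column of the resulting block $C$ is $\ge0$ or $\le0$ \cite{GHKK}.
\item[(F5)] Mutation at $l\ne j$ multiplies $X_j$ by $(1+X_l^{-{\rm sign}\,B_{lj}})^{-B_{lj}}$ \cite[Proposition 3.9]{FZ4}.
\end{itemize}
A sequence of mutations is \emph{reddening} if it ends with $C\le0$.

\subsection{Mutations in a subset of directions}
Fix a seed and $I\subset\ex$. An \emph{$I$-seed} $\sigma=(\bu^\sigma,B^\sigma)$ is a seed obtained by mutations in directions from $I$. For $i\notin I$, the $u_i$-adic valuation $v_i$ of $\bk[\bu^\sigma]$ does not depend on $\sigma$. Indeed, no exchange binomial is divisible by $u_i$, so a mutation stays birational modulo $u_i$.

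\begin{lemma}\label{le:mono}
Let $p\in\ex\setminus I$ and let $\sigma,\tau$ be $I$-seeds.

1) One has $v_p(X_p^\sigma-X_p^\tau)>0$.

2) If $B^\sigma_{lp}\ge0$ for all $l\in I$, then $B^\tau_{ip}\ge B^\sigma_{ip}$ for all $i\notin I$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
We have $v_p(X_p)=0$, and $v_p(X_l)=B_{pl}$ has the sign opposite to $B_{lp}$. So 1) follows from (F5). In 2), $X^\sigma_p$ is a Laurent polynomial in $\bu^\tau$ by (F1), and $X_p^\tau$ is one of its terms by 1). Hence $v_i(X_p^\sigma)\le v_i(X_p^\tau)$. For the last statement replace $B$ by $-B$.
\end{proof}

Following the terminology of \cite[\S9]{GHKK}, call $i\notin I$ \emph{$I$-optimizable} if the row $(B^\sigma_{il})_{l\in I}$ is $\ge0$ or $\le0$ for some $I$-seed $\sigma$. Call $I$ \emph{layered} if $B_{I\times I}$ can be built from the empty matrix by mutating and by adjoining indices whose column is $\ge0$ or $\le0$. Part 1) of the next lemma combines results of \cite{BDP,Mu,CL}. We include a proof for skew-symmetrizable matrices.

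\begin{lemma}\label{le:layer}
Let $I$ be layered.

1) $B_{I\times I}$ has a reddening sequence.

2) The row of an $I$-optimizable index is $\ge0$ on $I$ in some $I$-seed, and $\le0$ on $I$ in some $I$-seed.

3) Let $p\in\ex\setminus I$, let $\epsilon=\pm1$, and let $\sigma$ be an $I$-seed with $\epsilon B^\sigma_{lp}\ge0$ for $l\in I$. Then $I\cup\{p\}$ is layered, and each $I$-optimizable $i\ne p$ with $\epsilon B^\sigma_{ip}\ge0$ is $(I\cup\{p\})$-optimizable.
\end{lemma}

\begin{proof}
By (F4), a sequence of mutations sends a frozen row $\beta\ge0$ to $\beta C$. Likewise the reverse sequence sends $\beta\le0$ to $\beta C'$, where each column of $C'$ has constant sign. If $C\le0$, then $CC'=1$, which forces $C'\le0$. So $-C$ is a permutation matrix.

Now start from the seed mutated at $l$, mutate back, and follow a reddening sequence. The appended rows other than the $l$th end up as distinct rows of $-1$. By (F4), all columns of the new block but one are $\le0$. If the remaining column is $\ge0$, mutate there. This negates that column and does not change those rows, so all columns become $\le 0$. Thus mutation preserves the existence of a reddening sequence.

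Suppose that $p$ is adjoined to a matrix with a reddening sequence. After a mutation at $p$ we may assume that its column is $\ge0$. Append the identity and mutate at $p$. Column $p$ becomes $\le0$, and the other columns change only in row $p$ of the principal part. Now follow the old reddening sequence. By Lemma~\ref{le:mono}, the appended part of column $p$ stays $\le0$. This proves 1).

A reddening sequence sends $\beta\ge0$ to $\beta C\le0$. Applying this to $B$ and to $-B$ gives 2). For 3), use 2) to choose an $I$-seed $\tau$ with $\epsilon B^\tau_{il}\ge0$ for $l\in I$. Then $\epsilon B^\tau_{ip}\ge0$ by Lemma~\ref{le:mono}.
\end{proof}

\begin{lemma}\label{le:rank2}
Let $p,r\in\ex$ and $k\notin\ex$ satisfy $B_{kp}=-1$, $B_{kr}=1$, $a:=B_{rp}\ge2$ and $b:=-B_{pr}\ge2$. Then no $c\in\bU$ reduces, at $u_k=0$, to a Laurent monomial whose exponents $\alpha,\beta$ in $u_p,u_r$ satisfy $a\alpha+b\beta=0$ and $\alpha\ne0$.
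\end{lemma}

\begin{proof}
Let $L$ be the Laurent polynomial ring in the variables other than $u_p,u_r,u_k$. Up to units of $L$, the exchange binomials at $p$ and $r$ are $u_k+m_1u_r^a$ and $u_k+m_2u_p^b$, with monomials $m_i\in L$. Put
\[
w=(u_k+m_1u_r^a+m_2u_p^b)/(u_pu_r),\qquad S=L[u_p,u_r,w].
\]
Then $c\in S[u_p^{-1},u_r^{-1}]$. The variable obtained by mutation at $p$ is a unit times $u_rw-m_2u_p^{b-1}$, which is prime to $u_p$ in $S$. So $c$ has no pole at $u_p$, and similarly none at $u_r$. Thus $c\in S$.

Give $L,u_p,u_r,u_k$ the degrees $0,a,b,ab$. The monomial in question has degree $0$, so we may replace $c$ by its component of degree $0$. Since $\deg w=ab-a-b\geq 0$, either $c\in L$, or $a=b=2$ and $c\in L[w]$. In the second case $w$ reduces to $m_1u_r/u_p+m_2u_p/u_r$, so a polynomial of degree $e$ in $w$ has terms with both $u_p^{e}$ and $u_p^{-e}$. Neither case gives a monomial with $\alpha\neq0$.
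\end{proof}

\subsection{From exchange binomials to Poisson-Ore generators}\label{ss:datum}
A \emph{triangular datum} consists of an algebraically independent log-canonical sequence $\by$ with coefficient matrix $\bq$, a successor map $s$, scalars $\iota_j,\Lambda_j\in\bk^\times$ for $j\in\ex$, and an integer matrix $M$ satisfying \eqref{eq:shape} and $\bq M=-\Lambda$. Then $M$ has full rank. Since $M^t\bq M$ is skew-symmetric,
\begin{equation}\label{eq:skew}
\Lambda_iM_{ij}=-\Lambda_jM_{ji},\qquad i,j\in\ex.
\end{equation}
Let $\ep_j$ be the sign of $\Lambda_j$, and put $B=M\ep$ and $D_j=\ep_j\Lambda_j$. Then $D_iB_{ij}=-D_jB_{ji}$, so $D_i/D_j\in\QQ_{>0}$ whenever $B_{ij}\ne0$. Rescaling the $D_j$ on each connected component shows that $B$ is skew-symmetrizable. Hence $\Sigma_m=((y_1,\dots,y_m),B_{[1,m]\times\ex_m})$ is a compatible seed for every $m$.

For $j\in\ex$, let $L_j$ be the Laurent polynomial ring in the $y_i$ with $i\ne j,s(j)$, and put
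\[
b_j=\iota_jy_{s(j)}\by^{M_j}\in L_j,\qquad y_j'=(y_{s(j)}+b_j)/y_j .
\]
Let $w_j$ be the $y_j$-adic valuation of the polynomial ring $L_j[y_j,y_j']$. Set
\[
\cL_m=\bk[y_1,\dots,y_m][y_j^{-1}:j\in\ex_m],\qquad U_m=\{a\in\cL_m: w_j(a)\ge0\text{ for all }j\in\ex_m\}.
\]
If all $\iota_j=1$, then $w_j$ is the valuation of the $j$th exchange binomial, a prime of the $j$th adjacent Laurent ring. That ring contains $\cL_m$ once this prime is inverted. So (F2) gives
\begin{equation}\label{eq:U}
U_m=\bU(\Sigma_m)\qquad\text{if all }\iota_j=1.
\end{equation}

Let $G_m$ be the quotient of $\ZZ^n$ by the saturated span of the $M_j$, $j\in\ex_m$. It grades $\bk[\by^{\pm1}]$. For $j\in\ex_m$ the subspace $\{w_j\ge0\}$ is $G_m$-graded, because the corresponding torus rescales the generators of $L_j[y_j,y_j']$. A torus $\TT$ acting diagonally on $\by$ is \emph{adapted} if $\chi_\by M=0$ and $\ker\bq\cap\ker\chi_\by=0$. The torus with character lattice $G_n$ is adapted.

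\begin{lemma}\label{le:val}
Let $\TT$ be adapted. Let $R$ be a $\TT$-stable factorial Poisson subalgebra of $\bk(\by)$ in which the $y_i$ are non-associate primes, with $R[y_j^{-1}:j\in\ex]=\cL_n$. If $v_{y_j}(y_j')\ge0$ for all $j\in\ex$, then $v_{y_j}=w_j$ for all $j\in\ex$, and $R=U_n$.
\end{lemma}

\begin{proof}
It suffices to show that $L_j[y_j']$ embeds in the residue field of $v_{y_j}$. The kernel on $L_j$ is stable under $\ft$ and the $H_{y_i}$, $i\ne j$. If two monomials of $L_j$ have the same eigenvalues, the difference $v$ of their exponents satisfies $\chi_\by v=0$ and $\bq v\in\bk e_j$. Then $v\in\bk M_j$, and $v_{s(j)}=0$ gives $v=0$. So the kernel is spanned by monomials, and is zero.

The derivation $\{y_j,\cdot\}$ of the residue field kills $L_j$. But
\[
\{y_j,y_j'\}=q_{j,s(j)}\,y_jy_j'-\Lambda_jb_j
\]
has non-zero residue. So the residue of $y_j'$ is transcendental over $L_j$.
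\end{proof}

\begin{proposition}\label{pr:ore}
Let $\TT$ be adapted and let $U_n$ be closed under the bracket. Suppose that for each $m$ with $P(m)\ne\emptyset$ there is $c\in\cL_{m-1}[y_m,\dots,y_n]$ with
\[
w_i(c)\ge0\ \ (i\in\ex_{m-1}),\qquad c|_{y_j=0}=b_j\ \ (j\in P(m)).
\]
Then $U_n$ is a $\TT$-log-symplectic Poisson-Ore extension in $G_m$-homogeneous generators $x_m=(y_m+c_m)/\pi_m$, where $c_m\in U_{m-1}$ and $c_m|_{y_j=0}=b_j$ for $j\in P(m)$.
\end{proposition}

\begin{proof}
Put $c_m=0$ if $P(m)=\emptyset$. Otherwise let $c_m$ be the sum of those terms of $c$ that involve only $y_1,\dots,y_{m-1}$ and have the $G_m$-degree of $y_m$. It is a sum of $G_{m-1}$-components of $c$, so it lies in $U_{m-1}$. It still contains the terms $b_j$.

Let $K'=\bk(y_1,\dots,y_{m-1})$. We claim that
\begin{equation}\label{eq:gauss}
w_j\Big(\sum_e a_ex_m^e\Big)=\min_e w_j(a_e),\qquad a_e\in K',\ j\in\ex_m.
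\end{equation}
For $j\in\ex_{m-1}$, the residue of $y_m$ is transcendental over the residue field of $K'$, while $w_j(\pi_m)=0\le w_j(c_m)$. For $j\in P(m)$, the residue of $y_j'$ is transcendental over that of $K'$, and
$x_m=(y_j/\pi_m)\big(y_j'+(c_m-b_j)/y_j\big)$.
In both cases $x_m$ has transcendental residue, which proves \eqref{eq:gauss}.

Now $\cL_m=\cL_{m-1}[\pi_m^{-1}][x_m]$, and for $j\in P(m)$ the valuation $w_j$ is $y_j$-adic on $\cL_{m-1}$. So \eqref{eq:gauss} gives $U_m=U_{m-1}[x_m]$. In particular $U_n\cap K'=U_{m-1}$.

Let $\blam$ be the coefficient matrix of the elements $z_m=y_m/\pi_m$. By $\bq M=-\Lambda$, $z_m$ commutes with $\by^{M_j}$ for $j\in\ex_{m-1}$. So $H_{z_m}$ is scalar on each $G_{m-1}$-component. For $i<m$ the elements $x_i,z_i$ have the same $G_{m-1}$-degree, so $\{z_m,x_i\}=\lambda_{mi}z_mx_i$. As $x_m-z_m\in K'$,
\[
\{x_m,x_i\}-\lambda_{mi}x_mx_i\in U_n\cap K'=U_{m-1}.
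\]
Finally, $x_m$ has the $\TT$-weight of $z_m$, and the $z_m$ are an invertible monomial transform of $\by$. Hence $\ker\blam\cap\ker\chi_\bx=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A} on $\TT$-log-symplectic extensions}

\subsection{One Poisson-Ore step}
A grading of a Poisson domain $A$ by a lattice $\Gamma$ is \emph{toral} if $\{a,b\}=\omega(\alpha,\beta)ab$ for $a\in A_\alpha$, $b\in A_\beta$, where $\omega:\Gamma\times\Gamma\to\bk$ is skew-symmetric and bi-additive. Recall that in a domain graded by a lattice, factors of homogeneous elements are homogeneous.

Let $S$ be a finitely generated factorial Poisson domain, and let $S[x]$ be a Poisson algebra with $\{x,a\}=\theta(a)x+\delta(a)$, where $\theta,\delta$ are derivations of $S$. By the Jacobi identity, $\theta$ is a Poisson derivation and
\begin{equation}\label{eq:cocycle}
\delta\{a,b\}=\{\delta a,b\}+\{a,\delta b\}+\theta(a)\delta(b)-\delta(a)\theta(b).
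\end{equation}
Let $A$ be obtained from $S$ by inverting finitely many non-Poisson primes. Assume that $A$ has a toral grading and that $\theta$ acts on $A_\alpha$ by $\phi(\alpha)$, with $\phi$ additive. Let $\delta_\gamma$ be the homogeneous components of $\delta$ on $A$. Let $\xi_\gamma$ be the derivation acting on $A_\alpha$ by $\omega(\gamma,\alpha)-\phi(\alpha)$. We call $\gamma$ \emph{resonant} if $\xi_\gamma=0$.

\begin{lemma}\label{le:step}
If $\delta_\gamma\ne0$ for some resonant $\gamma$, then $\Frac S[x]$ contains a Weyl pair. Otherwise the following hold.

1) If $\delta_\gamma\neq0$, then $\delta_\gamma=d_\gamma\xi_\gamma$ for a homogeneous fraction $d_\gamma$ of degree $\gamma$. With $d=\sum d_\gamma$ and $z=x-d$, one has $H_z=\theta$ on $A$.

2) If $d_\gamma\notin A$, it has exactly one pole $p$ on $A$. This pole is simple and homogeneous, and for some $\rho_\gamma\in\bk^\times$,
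\[
\xi_\gamma(a)=\rho_\gamma v_p(a)\,a\ \text{ for homogeneous } a,\qquad \theta(d_\gamma)=\rho_\gamma d_\gamma .
\]

3) Choose these poles as primes of $S$, and let $\pi$ be the product of the distinct ones. Then $\pi d\in S$, and $f=\pi z$ is prime in $S[x]$. Each pole $p$ is Poisson in $S$, and $\delta(p)\notin pS$.

4) For $\gamma$ as in 2), the derivation $H_{d_\gamma/z}$ equals $\xi_\gamma$ on $A$ and kills $f$.
\end{lemma}

\begin{proof}
Each $\delta_\gamma$ satisfies \eqref{eq:cocycle}. On homogeneous $a,b$ this reads
\[
\delta_\gamma(a)\,\xi_\gamma(b)=\xi_\gamma(a)\,\delta_\gamma(b).
\]
For non-resonant $\gamma$ we get $\delta_\gamma=d_\gamma\xi_\gamma=\{d_\gamma,\cdot\}-d_\gamma\theta$. Subtract these $d_\gamma$ from $x$ to get $z$. Then $\{z,a\}=\theta(a)z+\delta^0(a)$, where $\delta^0$ is the sum of the resonant components. Suppose that $g=\delta^0(a)\ne0$ for a homogeneous $a$. Resonance gives $\{g,a\}=\theta(a)g$, and hence $\{z/g,a\}=1$. This proves the first assertion and 1).

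Let $p$ be a pole of $d_\gamma$. It divides a homogeneous element, so it is homogeneous. For homogeneous $a$ we have $\xi_\gamma(a)\in\bk a$ and $d_\gamma\xi_\gamma(a)\in A$. So $\xi_\gamma(a)=0$ if $p\nmid a$, which gives the formula for $\xi_\gamma$. Taking $a=p$ gives $pd_\gamma\in A$. Also $\theta(d_\gamma)=-\xi_\gamma(d_\gamma)=\rho_\gamma d_\gamma$. This proves 2).

Let $y$ be a non-Poisson prime of $S$, and choose $a\in S$ with $y\nmid\{y,a\}$. If $v_y(d)<0$, then $\delta(a)=\{d,a\}-d\theta(a)$ has valuation $v_y(d)-1$, which is absurd. Thus $\pi d\in S$. A pole $p$ is Poisson in $A$, hence in $S$. Modulo the graded ideal $pA$, the elements $\pi d$ and $\delta(p)$ equal $\sum\pi d_\gamma$ and $\sum\rho_\gamma pd_\gamma$, summed over the $\gamma$ with pole $p$. The summands are non-zero and have distinct degrees. So $p$ divides neither $\pi d$ nor $\delta(p)$, and 3) follows.

Finally, $X=d_\gamma/z=\pi d_\gamma/f$ has $H_X=H_{d_\gamma}-\theta=\xi_\gamma$ on $A$. So $H_X$ kills $\pi d_\gamma$. It also kills $X$, and hence $f$.
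\end{proof}

\subsection{The sequence of prime elements}\label{ss:y}
Let $R$ be $\TT$-log-symplectic. We construct recursively disjoint sets $P(k)\subset[1,k-1]$, elements $z_k=x_k-d_k$ with $d_k\in\Frac R_{k-1}$, and primes $y_k=\pi_kz_k$ of $R_k$, such that
\begin{itemize}
\item[(i)] $R_k[y_j^{-1}:j\in\ex_k]=\cL_k$, and the $y_j$ with $j\in\ex_k$ are not Poisson in $R_k$;
\item[(ii)] $z_k$ has weight $\chi_k$, $\{z_k,z_i\}=\lambda_{ki}z_kz_i$ for $i<k$, and $\theta_l(z_k)=\lambda_{lk}z_k$ for $l>k$.
\end{itemize}

At step $k$, take $S=R_{k-1}$ and $A=\cL_{k-1}$, graded by the exponents of $z_1,\dots,z_{k-1}$. The elements of $\ft$ and the $\theta_l$, $l>k$, are Poisson derivations of $R_k$ that are diagonal on its generators. So $\delta_k$ is homogeneous for them, with the weights of $x_k$. If its component of degree $\gamma$ is non-zero, then $v=\gamma-e_k$ therefore satisfies
\begin{equation}\label{eq:wt}
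\chi_\bx v=0,\qquad(\blam v)_l=0\quad(l>k).
\end{equation}
No $\gamma$ satisfying \eqref{eq:wt} is resonant. Indeed, resonance means $(\blam v)_i=0$ for $i<k$, and then $v^t\blam v=0$ gives $(\blam v)_k=0$, contrary to Definition~\ref{de:ls}.

So Lemma~\ref{le:step} applies. Let $d_k=d$. Its poles are among the $y_j$ with $j\notin\ex_{k-1}$, and we let $P(k)$ be the set of their indices. Put $c_k=\pi_kd_k$. Properties (i) and (ii) follow from the lemma and \eqref{eq:wt}.

\begin{remark}\label{rk:unique}
As there is no resonance, $d_k$ is the only Laurent polynomial in $y_1,\dots,y_{k-1}$ whose degrees satisfy \eqref{eq:wt} and for which $H_{x_k-d_k}=\theta_k$. By (i), $y_k$ is a Poisson prime weight vector in $R_k\setminus R_{k-1}$. In a Poisson CGL extension such an element is unique up to a scalar \cite[Theorem 5.5]{GY}. So there $\by$ and $s$ are those of \cite{GY,LLM}. \hfill$\diamond$
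\end{remark}

\subsection{The matrix $M$ and the upper cluster structure}\label{ss:M}
We have $z_k=\by^{E^te_k}$. With $F=E^{-1}$, this gives $\bq=F\blam F^t$ and $\chi_\by=\chi_\bx F^t$. Hence $\ker\bq\cap\ker\chi_\by=0$, and the GSV Equations have at most one solution.

Let $j\in P(k)$, and let $d_\gamma$ be a term of $d_k$ with pole $y_j$. Write $X=d_\gamma/z_k=\iota\,\by^{m}$. By Lemma~\ref{le:step}, $H_X(y_j)=\rho_\gamma y_j$, and $H_X$ kills the other $y_i$ with $i\le k$. By \eqref{eq:wt} it kills $z_l$ for $l>k$, and so, by induction, $y_l$. Thus
\[
\bq m=-\rho_\gamma e_j,\qquad\chi_\by m=0,\qquad m_k=-1 .
\]
Any two such vectors are proportional, hence equal. So $\gamma$ is unique. Setting $M_j=m$, $\Lambda_j=\rho_\gamma$ and $\iota_j=\iota$, we obtain a triangular datum for which $\TT$ is adapted, and
\begin{equation}\label{eq:cb}
c_k|_{y_j=0}=\pi_kd_\gamma=b_j .
\end{equation}
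By \S\ref{ss:datum}, $M\ep$ is skew-symmetrizable.

If $i\ne j$ lie in $P(k)$, then $M_{ij}\ge1$, because $d_\gamma$ has no pole at $y_i$. Likewise $M_{ji}\geq1$, so $\ep_i=-\ep_j$ by \eqref{eq:skew}. Hence $|P(k)|\le2$. (A similar bound on valencies holds for the smoothing diagrams of \cite{MPS}.)

The matrix formula now follows by the linear algebra of \cite[\S3.3]{LLM}. The matrix $\Theta=F^tM$ satisfies $\blam\Theta=-E\Lambda$ and $\chi_\bx\Theta=0$. So $\bnu\Theta=E\Lambda$, that is, $M=E^t\bnu^{-1}E\Lambda$. The column $\Theta_j=\gamma-e_{s(j)}$ has entry $-1$ at $s(j)$, which is the stated formula for $\Lambda_j$.

Since $y_k+b_j=\pi_kx_k-(c_k-b_j)$, \eqref{eq:cb} gives $v_{y_j}(y_j')\ge0$. So Lemma~\ref{le:val} and (i) show that $R_m=U_m$ for all $m$. As in \cite{LLM}, call $R$ \emph{normal} if all $\iota_j=1$. In that case \eqref{eq:U} gives
\begin{equation}\label{eq:RU}
R_m=\bU(\Sigma_m),\qquad m\in[1,n].
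\end{equation}
Rescaling the $x_k$ rescales $\by$ by an arbitrary $g\in(\bk^\times)^n$ and divides $\iota_j$ by $g^{M_j}$. The equations $g^{M_j}=\iota_j$ are solvable if $\bk$ is algebraically closed, since $M$ has full rank. If $s$ is unbranched, they can be solved recursively for the $g_{s(j)}$ by \eqref{eq:shape}. This proves Theorem~\ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:B} on arbitrary Poisson-Ore extensions}
In this section $\bk$ is algebraically closed. Theorem~\ref{thm:A} gives c) $\Rightarrow$ a).

Assume a). Then $R\subset\bk[\bu^{\pm1}]$. Let $\TT$ have as character lattice the quotient of $\ZZ^n$ by the saturated span of the columns of $B$. It rescales all cluster variables, so it acts on $R$ by Poisson automorphisms. The kernel of $\chi_\bu$ is the column space of $B$, on which $\bq_\bu$ is injective. So $\ft$ and the $H_{u_i}$ span all the $u_i\partial/\partial u_i$. This gives b).

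From now on we assume b) and prove c), with the same torus. The difficulty is that $\TT$ need not preserve the subalgebras $R_k$.

\subsection{Subalgebras of Poisson tori}
The constant term argument below is the one used for rational functions in \cite{GL,MO}.

\begin{lemma}\label{le:torus}
No algebraic extension of $\Frac R$ contains a Weyl pair, and every $\theta_k$ is locally finite.
\end{lemma}

\begin{proof}
Let $R\subset\bk[u_1^{\pm1},\dots,u_N^{\pm1}]$. Order the group $\QQ^N$, and let $\mathbb K$ be the algebraically closed field of Hahn series in the $u_i$, with valuation $v$. The formula $\{\bu^\alpha,\bu^\beta\}=(\alpha^t\bq_\bu\beta)\bu^{\alpha+\beta}$ extends the bracket to $\mathbb K$. Every bracket has constant term $0$, and $v(\{a,b\})\ge v(a)+v(b)$. An algebraic extension of $\Frac R$ embeds in $\mathbb K$, and the embedding is Poisson because derivations extend uniquely. This proves the first claim.

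Let $K_k=\Frac R_k$. In each step of the tower $\bk\subset K_{k-1}\subset K_k\subset\bk(\bu)$, the rational rank of $v$ grows by at most the transcendence degree. The total growth is $N$, so it grows by exactly $1$ from $K_{k-1}$ to $K_k$. Let $\overline K\subset\mathbb K$ be the algebraic closure of $K_{k-1}$. Factoring polynomials in $x_k$, we find $e\in\overline K$ with $v(x_k-e)\notin v(\overline K^\times)$. For $a\in R_{k-1}$,
\[
\{x_k-e,a\}=\theta_k(a)(x_k-e)+g\qquad\text{with }g\in\overline K .
\]
The two summands cannot have the same finite value, so $v(\theta_k(a))\ge v(a)$. Apply this to orderings that first compare the exponent of $u_i$, or of $u_i^{-1}$. It follows that $\theta_k$ preserves the finite-dimensional space of elements of $R_{k-1}$ with exponents in any given box.
\end{proof}

\subsection{Two rigidity lemmas}
Let $\eta$ be a locally finite Poisson derivation of a finitely generated Poisson domain. Its generalized eigenspaces form a grading by a lattice, and its nilpotent part is a locally nilpotent Poisson derivation. So a subspace is $\eta$-stable if it is stable under all Poisson actions of $\mathbb G_m$ and $\mathbb G_a$.

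\begin{definition}
A prime $y$ of a Poisson domain $S$ is \emph{exceptional} if $\{y,\cdot\}$ induces a non-zero locally nilpotent derivation of $S/(y)$. In particular $y$ is not Poisson. \hfill$\diamond$
\end{definition}

\begin{lemma}\label{le:rigid}
Let $S$ be a finitely generated Poisson domain such that no algebraic extension of $\Frac S$ contains a Weyl pair, and let $y\in S$ be exceptional. Then $y$ is an eigenvector of every locally finite Poisson derivation of $S$. It stays exceptional in every Poisson-Ore extension $S[x]$ with $\theta$ locally finite.
\end{lemma}

\begin{proof}
Let $G=\mathbb G_m$ or $\mathbb G_a$, with coordinate $t$, act by Poisson automorphisms. The coaction extends to a $\bk[G]$-linear Poisson automorphism of $\widetilde S=S\otimes\bk[G]$, where $t$ is central. Let $Y(t)$ be the image of $y$. It is exceptional in $\widetilde S$. If $Y$ divides a non-zero element of $S$, then $Y=t^my$ for some $m$, and $\bk y$ is $G$-stable.

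Otherwise $L=\Frac(\widetilde S/(Y))$ is a finite extension of $\Frac S$, and $e=\partial Y/\partial t$ is non-zero in $L$. Let $D$ be the derivation of $L$ induced by $\{Y,\cdot\}$. Give $L$ the bracket extending that of $S$. Differentiating $Y(t)=0$ gives $D=e\{\cdot,t\}$ on $S$, and hence on $L$. As $D$ is non-zero and locally nilpotent on $\widetilde S/(Y)$, this ring lies in $L^D[w]$ for some $w\in L$ with $D(w)=1$. Integrating in $w$, we find $g\in L$ with $D(g)=e$. Then $\{g,t\}=1$, a contradiction.

For the last claim, $\theta(y)\in\bk y$ gives $\{y,x\}\equiv-\delta(y)$ modulo $y$. So the induced derivation of $(S/(y))[x]$ maps $x$ into $S/(y)$, and is locally nilpotent.
\end{proof}

A toral grading can be coarsened so that the degree of a homogeneous $a$ is the derivation $H_a$ itself. We call the result the \emph{reduced} grading.

\begin{lemma}\label{le:reduced}
Let $A$ be a finitely generated Poisson domain with a reduced toral grading. Its Poisson elements are exactly its homogeneous elements, and every locally finite Poisson derivation preserves each graded piece.
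\end{lemma}

\begin{proof}
Let $a\neq0$ be Poisson and $b$ homogeneous, and write $\{a,b\}=ac$. Order the lattice and compare the highest and the lowest degrees on both sides. This shows that $c$ is zero or homogeneous of the degree of $b$. Hence $H_{a_\alpha}(b)=c$ for all non-zero components $a_\alpha$ of $a$. As $b$ is arbitrary, there is only one component.

If $\mathbb G_m$ or $\mathbb G_a$ acts by Poisson automorphisms and $0\neq a\in A_\alpha$, then $t\cdot a$ is therefore homogeneous for all $t$. Its component of degree $\alpha$ is non-zero for almost all $t$, so the other components vanish identically.
\end{proof}

\subsection{A log-canonical chart}
We construct finite sets $\emptyset=\cE_0\subset\dots\subset\cE_n$, where $\cE_k$ consists of exceptional primes of $R_k$, such that $A_k=R_k[\cE_k^{-1}]$ has a toral grading.

By Lemmas~\ref{le:torus}, \ref{le:rigid} and~\ref{le:reduced}, $\theta_k$ is locally finite on $A_{k-1}$ and preserves its reduced grading. It is diagonalizable. Otherwise there are $a$ and $b\ne0$ in one graded piece with $\theta_k b=\mu b$ and $\theta_ka=\mu a+b$. Then $w=a/b$ is central in $\Frac A_{k-1}$ and $\theta_k(w)=1$. The element $g=\{x_k,w\}=x_k+\delta_k(w)$ satisfies $\{g,w/g\}=1$, a contradiction.

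Refine the reduced grading of $A_{k-1}$ by the eigenvalues of $\theta_k$, and apply Lemma~\ref{le:step}. Let $\cE_k$ consist of $\cE_{k-1}$ and the poles, and write $f_k$ for the prime $f$. The poles are exceptional in $R_k$ by Lemma~\ref{le:step} 3), and the old primes by Lemma~\ref{le:rigid}. The ring $A_k=A_{k-1}[\pi^{-1}][f_k]$ has a toral grading, with one more coordinate for the degree in $f_k$. This completes the construction, and shows that
\begin{equation}\label{eq:persist}
\text{a Poisson element of $A_{k-1}$ that is a $\theta_k$-eigenvector is Poisson in $A_k$.}
\end{equation}

For $p\in\cE_k\setminus\cE_{k-1}$, we use the notation $z,d,\pi$ of step $k$. Let $\Gamma_p$ be the set of $\gamma$ for which $d_\gamma$ has pole $p$, and put
\[
x'=z+\sum_{\gamma\in\Gamma_p}d_\gamma,\qquad b_\gamma=\pi d_\gamma\quad(\gamma\in\Gamma_p).
\]

\begin{lemma}\label{le:hom}
The elements $f_k$ and $b_\gamma$, $\gamma\in\Gamma_p$, are Poisson in $A_n$ and are $\TT$-weight vectors of the same weight.
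\end{lemma}

\begin{proof}
For $l\ge k-1$ let $S_l=R_l[(\cE_k\setminus\{p\})^{-1}]$. Then $S_k=S_{k-1}[x']$. On $S_k/(x')=S_{k-1}$, the derivation $\{x',\cdot\}$ is $\sum_{\Gamma_p}d_\gamma\xi_\gamma\ne0$. Each summand lowers $v_p$ by one on homogeneous elements and kills those with $v_p=0$. So $x'$ is exceptional in $S_k$. By Lemma~\ref{le:rigid} and induction, $x'$ is exceptional in every $S_l$, $l\geq k$. Like the elements of $\cE_k$, it is an eigenvector of every $\eta$ that lies in $\ft$ or equals $\theta_l$ with $l>k$.

Such an $\eta$ commutes with $H_p$, because $\eta(p)\in\bk p$. The summands $z$ and $d_\gamma$ of $x'$ are eigenvectors of $H_p$, with eigenvalues of the form $\kappa$ and $\kappa-\rho_\gamma$. These are distinct, since $\rho_\gamma\neq0$ determines both $H_{d_\gamma}=\theta_k+\xi_\gamma$ and the $\theta_k$-eigenvalue of $d_\gamma$, and hence $\gamma$. So each summand is obtained from $x'$ by a polynomial in $H_p$, and is an $\eta$-eigenvector with the eigenvalue of $x'$. Multiply by $\pi$ and apply \eqref{eq:persist}.
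\end{proof}

Refine the reduced grading of $A_n$ by the $\TT$-weights. The ratio of two elements of the same degree is central and $\TT$-invariant, so it is constant, since $R$ has an open $\TT$-leaf. Let $\cY\supset\cE_n$ be a set of representatives of the primes of $R$ that are homogeneous in $A_n$. Homogeneous elements are scalar multiples of Laurent monomials in $\cY$, and distinct monomials have distinct degrees. So $\cY$ is algebraically independent and log-canonical, $A_n=\bk[\cY][\cE_n^{-1}]$, and $|\cY|=n$.

List $\cY$ as $\by=(y_1,\dots,y_n)$ so that each $\cY\cap R_k$ is an initial segment. The open leaf gives $\ker\bq\cap\ker\chi_\by=0$.

\subsection{Construction of the new generators}
Let $p=y_j\in\cE_k\setminus\cE_{k-1}$. By Lemma~\ref{le:hom}, $f_k=\zeta y_m$ for some $m>j$ and $\zeta\in\bk^\times$. Put $s(j)=m$, and put $s(i)=+\infty$ if $y_i\notin\cE_n$. Then $\cE_{k-1}=\{y_i:i\in\ex_{m-1}\}$. Each $b_\gamma$ is a scalar multiple of a Laurent monomial in $\cY\cap R_{k-1}$.

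Let $i\ne j$, and let $\kappa,\kappa_\gamma$ be the eigenvalues of $H_{y_i}$ on $f_k,b_\gamma$. The derivation $H_{y_i}$ preserves the maximal ideal of $R_{(p)}$, which contains $\pi x'=f_k+\sum b_\gamma$. So $\sum(\kappa_\gamma-\kappa)b_\gamma\in pA_{k-1}$. This ideal is graded and contains no $b_\gamma$, so $\kappa_\gamma=\kappa$.

Together with Lemmas~\ref{le:step} and~\ref{le:hom}, this shows that the exponent $v$ of $b_\gamma/f_k$ satisfies $\bq v=-\rho_\gamma e_j$, $\chi_\by v=0$ and $v_m=-1$. As in \S\ref{ss:M}, $\Gamma_p$ has one element $\gamma$. Writing $b_\gamma/f_k=\iota_j\by^{M_j}$, we obtain a triangular datum for which $\TT$ is adapted, with $b_j=b_\gamma/\zeta$. Since $y_j'=\pi x'/(\zeta p)$ has no pole at $p$, Lemma~\ref{le:val} gives $R=U_n$.

It remains to check the hypothesis of Proposition~\ref{pr:ore} for $c=\pi d/\zeta\in R_{k-1}$. Let $y_i\in\cE_l\setminus\cE_{l-1}$ with $l\ge k$. By Lemma~\ref{le:step}, the derivation $H_{\by^{M_i}}=\Lambda_iy_i\partial/\partial y_i$ is diagonalizable on $A_{l-1}$, with eigenvalues in $\Lambda_i\ZZ_{\ge0}$. So elements of $A_{l-1}$ contain no negative power of $y_i$. Hence $A_{k-1}\subset\cL_{m-1}[y_m,\dots,y_n]$. Finally, $c-b_j\in y_jA_{k-1}$ for $j\in P(m)$, and all $w_i(c)\ge0$ because $c\in R$. Proposition~\ref{pr:ore} now gives c). \qed

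\section{Proofs of Theorems \ref{thm:C} and \ref{thm:D} on mutation matrices and generators}

\subsection{Admissibility}
Let $R$ be $\TT$-log-symplectic. Extending scalars and rescaling do not change $(s,M)$, so we may assume that $R$ is normal. Let $B=M\ep$. For $j\in P(k)$ and an $\ex_{k-1}$-seed $\sigma$, put
\[
b_j^\sigma=y_k\,(X_j^\sigma)^{\ep_j}.
\]
Mutations in $\ex_{k-1}$ do not change the rows $i\geq k$ of $B$. So $b_j^\sigma$ is the Laurent monomial with exponents $\ep_jB^\sigma_{ij}$, $i<k$, in the corresponding seed of $\Sigma_{k-1}$. By \eqref{eq:RU}, $c_k$ is a Laurent polynomial in that seed, polynomial in its frozen variables. By \eqref{eq:cb} and Lemma~\ref{le:mono},
\begin{equation}\label{eq:term}
c_k|_{y_j=0}=b_j^\sigma\qquad\text{in the variables of }\sigma .
\end{equation}
Thus $b_j^\sigma$ is a term of $c_k$. If it were not divisible by $y_i$ for another $i\in P(k)$, it would equal $b_i^\sigma$, which is impossible since $B^\sigma$ has full rank. So for every such $\sigma$,
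\begin{equation}\label{eq:frozen}
\ep_jB^\sigma_{ij}\ge0\quad(i<k,\ i\notin\ex_{k-1}),\qquad\ep_jB^\sigma_{ij}>0\quad(i\in P(k)\setminus\{j\}).
\end{equation}

\begin{proposition}\label{pr:opt}
For every $k$, the set $\ex_k$ is layered, and each $i\le k$ with $k<s(i)<+\infty$ is $\ex_k$-optimizable. For each $j\in P(k)$ there is an $\ex_{k-1}$-seed $\sigma_j$ satisfying \eqref{eq:adm}.
\end{proposition}

\begin{proof}
We use induction on $k$, and put $I=\ex_{k-1}$. Each $j\in P(k)$ is $I$-optimizable. By Lemma~\ref{le:layer} 2) and skew-symmetrizability, there is an $I$-seed $\sigma_j$ with $\ep_jB^{\sigma_j}_{ij}\ge0$ for $i\in I$. With \eqref{eq:frozen} this gives \eqref{eq:adm}. Apply Lemma~\ref{le:layer} 3) once for each element of $P(k)$. It shows that $\ex_k$ is layered, and that the required indices $i<k$ remain optimizable.

It remains to treat $i=k$ when $l=s(k)<+\infty$. Its row on $\ex_k$ is $-\sum_{j\in P(k)}\ep_je_j^t$. So we may assume that $P(k)=\{p,r\}$, with $\ep_p=1$ and $\ep_r=-1$.

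For an $I$-seed $\sigma$ put $a=B^\sigma_{rp}$ and $b=-B^\sigma_{pr}$. These are positive by \eqref{eq:frozen}, and $D_ra=D_pb$. The exponents of $y_p,y_r$ in $b_k^\sigma$ are $\alpha=\ep_kD_k/D_p$ and $\beta=-\ep_kD_k/D_r$, so $a\alpha+b\beta=0$. By \eqref{eq:term}, $c_l\in\bU(\Sigma_{l-1})$ reduces to $b_k^\sigma$ at $y_k=0$. Lemma~\ref{le:rank2} now forces $\min(a,b)=1$.

The ratio $a/b$ does not depend on $\sigma$. After replacing $B$ by $-B$ and exchanging $p$ and $r$ if necessary, we therefore have $b=1$ for all $\sigma$. Choose $\sigma$ so that row $p$ is $\ge0$ on $I$, and mutate at $p$. Row $k$ then has entries $0$ on $I$, $1-b=0$ at $r$, and $1$ at $p$. So $k$ is $\ex_k$-optimizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{pr:opt} and Lemma~\ref{le:layer} show that $(s,M)$ is admissible and give the reddening sequence.

Conversely, let $(s,M)$ be admissible, and let $D_j\in\ZZ_{>0}$ skew-symmetrize $B=M\ep$. Since $B$ has full rank, the prescription $\bq B_j=-D_je_j$ extends to a skew-symmetric matrix $\bq$. This defines a triangular datum with all $\iota_j=1$. By \eqref{eq:U} and (F3), $U_n$ is closed under the bracket.

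Let $\sigma_j$ be seeds as in \eqref{eq:adm}. For $j\in P(k)$, the monomial $b_j^{\sigma_j}$ lies in $U_{k-1}$ by (F1). It reduces to $b_j$ at $y_j=0$ by Lemma~\ref{le:mono}, and it is divisible by the other $y_i$, $i\in P(k)$. So Proposition~\ref{pr:ore} applies with $c=\sum_{j\in P(k)}b_j^{\sigma_j}$. By Remark~\ref{rk:unique} and induction, the resulting extension has $d_k=c_k/\pi_k$. Hence it gives back $\by$, $s$ and $M$.
\end{proof}

\subsection{Generators and the nilpotency axiom}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
1) Let $\tilde b_j=b_j^{\sigma_j}$, a monomial in cluster and frozen variables of $\Sigma_{s(j)-1}$. Put
\[
\tilde x_k=\Big(y_k+\sum_{j\in P(k)}\tilde b_j\Big)\Big/\pi_k .
\]
By \eqref{eq:term} and \eqref{eq:adm}, $\pi_k$ divides $c_k-\sum\tilde b_j$ in $R_{k-1}$. So $\tilde x_k\in x_k+R_{k-1}$, and the $\tilde x_k$ generate $R$.

For $j\in P(k)$, mutating $\sigma_j$ at $j$ gives the cluster variable $u_j=(y_k+\tilde b_j)/y_j$. Thus $\tilde x_k=y_k$ if $P(k)=\emptyset$, and $\tilde x_k=u_j$ if $P(k)=\{j\}$. If $P(k)=\{p,r\}$, then $y_r\tilde x_k=u_p+\tilde b_r/y_p\in\bA$, and similarly $y_p\tilde x_k\in\bA$. Since $y_k=y_pu_p-\tilde b_p\in y_p\bA+y_r\bA$, we get $y_k\tilde x_k\in\bA$.

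2) By 1) and (F1), $R=\bA$. Each $\tilde x_k$ belongs to a seed of the class of $\Sigma_k$, so it is $G_k$-homogeneous, of the degree of $z_k$. The substitution does not change the $\theta_k$. Let $\tilde\delta_k$ be the new $\delta_k$. It is zero if $P(k)=\emptyset$. If $P(k)=\{j\}$, then $\tilde x_k-z_k=\tilde b_j/y_j$. By (F3), in the variables of $\sigma_j$,
\[
\tilde\delta_k=\frac{\tilde b_j}{y_j}\,H_{\tilde b_j/y_k}=\Lambda_j\,\tilde b_j\,\frac{\partial}{\partial y_j}.
\]
In these variables the elements of $R_{k-1}$ are polynomial in $y_j$, and $\tilde b_j$ does not involve $y_j$. So (C3) holds.

The torus with character lattice $G_n$ satisfies (C1). Its Lie algebra consists of the additive maps $h:\ZZ^n\to\bk$ that kill all $M_j$. For $i<k$ let $h_k(e_i)$ be the $\theta_k$-eigenvalue of $y_i$. By \eqref{eq:wt}, this kills $M_j$ for $j\in\ex_{k-1}$. For $m\ge k$, put $h_k(e_m)=1$ if $P(m)=\emptyset$, and define $h_k(e_m)$ by $h_k(M_j)=0$ if $P(m)=\{j\}$. The $h_k$-eigenvalue of $\tilde x_k$ is $1$ if $P(k)=\emptyset$. If $P(k)=\{j\}$, it is the $\theta_k$-eigenvalue of $b_j/y_j$, which is $\Lambda_j\neq0$ by Lemma~\ref{le:step} 2). So (C2) holds.

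3) Assume (C1) and (C2). All terms of $d_k$ have weight $\chi_k$, so $\Lambda_j=\chi_k(h_k)$ for every $j\in P(k)$ by Lemma~\ref{le:step} 2). Two distinct elements of $P(k)$ would have opposite signs, so $s$ is unbranched. Rescale to make $R$ normal, apply 2), and rescale back. Since $\tilde x_k$ has weight $\chi_k$, conditions (C1) and (C2) persist with the given $\TT$ and $h_k$.
\end{proof}

\section{Examples}
In this section $\bk=\mathbb C$.

\subsection{Extensions that are not Poisson CGL}

\begin{example}\label{ex:1}
Let $a,b\ge2$ and $f=x_1x_2x_3-x_1^b-x_2^a$. The Jacobian bracket of $f$ on $R=\bk[x_1,x_2,x_3]$ is
\[
\{x_1,x_2\}=x_1x_2,\qquad\{x_3,x_1\}=x_1x_3-ax_2^{a-1},\qquad\{x_2,x_3\}=x_2x_3-bx_1^{b-1}.
\]
It is $\mathbb G_m$-log-symplectic for the weights $(a,b,ab-a-b)$. One finds
\[
\by=(x_1,x_2,f),\qquad s(1)=s(2)=3,\qquad M=\begin{pmatrix}0&b\\a&0\\-1&-1\end{pmatrix},\qquad(\Lambda_1,\Lambda_2)=(-a,b).
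\]

This algebra has no Poisson CGL presentation. By Lemma~\ref{le:reduced} for $\bk[x_1^{\pm1},x_2^{\pm1},f]$, its Poisson primes are the scalar multiples of the $f-c$, $c\in\bk$. So such a presentation would have only one frozen variable. By the proof of Theorem~\ref{thm:D}, in suitable generators this variable would be $(\tilde x_1\tilde x_2-1)\tilde x_3-\tilde x_i^{\,e}$, with $i\in\{1,2\}$ and $e\ge1$. This polynomial has no critical point, whereas $f$ is critical along $x_1=x_2=0$.

For $a=b=2$, all exchange relations have the form $u_{m-1}u_{m+1}=u_m^2+f$. So every cluster variable has weight $2$, and $f$ has weight $4$. As $x_3$ has weight $0$, it is not in $\bA$. Thus $\bA\neq\bU$. \hfill$\diamond$
\end{example}

\subsection{The two conditions in Theorem \ref{thm:B}}

\begin{example}
Neither condition in Theorem~\ref{thm:B} b) can be dropped. The bracket $\{x_2,x_1\}=x_1(x_1-1)x_2$ has an open leaf for the trivial torus. But $\theta_2$ is not locally finite, so by the proof of Lemma~\ref{le:torus} the algebra embeds in no Poisson torus.

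Next, let $x_1$ be central and $\{x_3,x_2\}=y:=x_2x_3-x_1(x_1-1)$. This algebra lies in the Poisson torus on $x_1,x_2,y$. A Poisson automorphism preserves the center $\bk[x_1]$ and the ideal $(y)$ generated by all brackets. So it permutes the two values $0,1$ of $x_1$ at which $y$ becomes reducible. Hence every torus fixes $x_1$, and there is no open $\TT$-leaf. \hfill$\diamond$
\end{example}

\end{document}
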